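\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}

\newcommand{\Am}{\operatorname{Am}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Prin}{\operatorname{Prin}}
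\newcommand{\divv}{\operatorname{div}}
\newcommand{\z}{\operatorname{z}}

\def \ge {\geqslant}
\def \le {\leqslant}


\title{Amitsur subgroups of rationally connected varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the groups of Brauer classes split by the function fields of rationally connected
varieties of dimension at most~$5$ over fields of characteristic zero.
Also, we obtain the corresponding classification for actions of finite groups,
and prove a restriction on these groups that holds in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Amitsur subgroup} of a variety $X$ over a field $\KK$ is the kernel
$$
\Am(X)=\ker\big(\Br(\KK)\to\Br(\KK(X))\big).
$$
It is a birational invariant of $X$, and it vanishes if $X$ has a smooth $\KK$-point.
The name comes from a theorem of Amitsur~\cite{Amitsur}: if $X$ is the Severi--Brauer variety of a central
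simple algebra, then $\Am(X)$ is generated by the class of this algebra.
Basic properties of this group can be found in~\cite{Liedtke}.

There is a parallel notion for a finite group $G$ acting on a smooth complex projective variety~$X$.
Here the Amitsur subgroup $\Am(X,G)\subset H^2(G,\CC^*)$ consists of the obstructions to lifting the action of $G$
to $G$-invariant line bundles. It was introduced in~\cite{BCDP} as a tool for studying finite subgroups
of Cremona groups.

A natural problem is to find the groups that occur as Amitsur subgroups of rationally connected
varieties of a given dimension. For curves these are the trivial group and~$\ZZ/2$.
For surfaces the answer can be read off from the classification of minimal geometrically rational surfaces.

\begin{theorem}[{see \cite{CKM} and \cite{Liedtke}, cf.~\cite{BCDP}}]
\label{theorem:surfaces}
The Amitsur subgroup of a geometrically rational surface over a field of characteristic zero
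is either trivial, or isomorphic to one of the groups $\ZZ/2$, $\ZZ/3$, and $(\ZZ/2)^2$.
\end{theorem}

The absence of $\ZZ/6$ from this list is behind the computation of the canonical dimension
of~$\mathrm{PGL}_6$ by Colliot-Th\'el\`ene, Karpenko, and Merkurjev~\cite{CKM}.
In higher dimensions, Duncan and Sharma~\cite{DuncanSharma} bounded the exponent of the Amitsur subgroup
by means of Euler characteristics and treated toric varieties,
and Sharma~\cite{Sharma} studied several classes of smooth Fano threefolds.
The proof of Theorem~\ref{theorem:surfaces} does not carry over to higher dimensions,
because Mori fiber spaces are then singular and are not classified.

In this paper we solve the problem in dimensions $3$, $4$, and~$5$.
Given a finite abelian group
$$
A\cong\ZZ/q_1\times\ldots\times\ZZ/q_k,
$$
where the $q_i$ are prime powers, set
$$
s(A)=(q_1-1)+\ldots+(q_k-1).
$$

\begin{theorem}\label{theorem:main}
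Let $n\le 5$, and let $A$ be a finite abelian group. The following conditions are equivalent.
\begin{itemize}
\item[(i)] One has $s(A)\le n$.

\item[(ii)] There is a rationally connected variety $X$ of dimension $n$ over a field of characteristic zero
such that $\Am(X)\cong A$.

\item[(iii)] There is a smooth complex rationally connected variety $X$ of dimension $n$
with an action of a finite group $G$ such that $\Am(X,G)\cong A$.

\item[(iv)] There is a complex rationally connected variety $X$ of dimension $n$ and a finite group
$G\subset\Bir(X)$ whose center $\z(G)$ satisfies $\z(G)\cap[G,G]\cong A$.
\end{itemize}
\end{theorem}

For instance, the non-trivial Amitsur subgroups of rationally connected threefolds are
$$
\ZZ/2,\quad \ZZ/3,\quad \ZZ/4,\quad (\ZZ/2)^2,\quad \ZZ/6,\quad (\ZZ/2)^3.
$$
Since $q\le 2^{q-1}$, we also see that for $n\le 5$ the largest order of the Amitsur subgroup of a rationally connected
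variety of dimension $n$ is~$2^n$.

Recall that a variety is \emph{incompressible} if all of its rational self-maps are dominant.
Theorem~\ref{theorem:main} has the following consequence. When all the $q_i$ are powers of a single prime,
it holds in any dimension by~\cite{KarpenkoMerkurjev}; for the product of a conic and a Severi--Brauer surface
it is the result of~\cite{CKM}.

\begin{corollary}\label{corollary:incompressible}
Let $X_1,\ldots,X_k$ be Severi--Brauer varieties over a field of characteristic zero of dimensions
$q_1-1,\ldots,q_k-1$, where the $q_i$ are prime powers. Suppose that their Brauer classes generate a group
isomorphic to $\ZZ/q_1\times\ldots\times\ZZ/q_k$. If the variety $X_1\times\ldots\times X_k$ has dimension at most~$6$,
then it is incompressible.
\end{corollary}

The difficulty in Theorem~\ref{theorem:main} is to show that the contributions of different primes add up.
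We deduce this from the next result, which has no restriction on the dimension.

\begin{proposition}\label{proposition:general}
Let $X$ be a rationally connected variety over a field of characteristic zero, and let $p$ be a prime.
Write $\Am(X)=P\times Q$, where $P$ is a $p$-group and the order of $Q$ is coprime to~$p$. Then
$$
\dim X\ge s(P)+\min\{s(Q),2\}.
$$
\end{proposition}

Our arguments do not give the inequality $\dim X\ge s(\Am(X))$ for all $X$ of dimension $6$ or more, and we do not know whether it
is true, see Question~\ref{question:general}.

The proof of Proposition~\ref{proposition:general} uses no classification results.
If $s(P)\ge\dim X-1$, then the Euler characteristic of suitable line bundles on $X$, taken modulo~$p$,
is an affine function, as it is on a curve.
We show that this property survives the Minimal Model Program. On the resulting Mori fiber space we compare it with the
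Kawamata--Viehweg vanishing theorem, and this bounds the group~$Q$.
The idea of bounding Amitsur subgroups by passing to minimal models comes from~\cite{CKM}.
Divisibility of Euler characteristics was used for related purposes in~\cite{ELW}, \cite{KollarZhuang},
and~\cite{DuncanSharma}.

\smallskip
The paper is organized as follows. In~\S\ref{section:Euler} we derive congruences for Euler characteristics
of Galois-invariant divisor classes. In~\S\ref{section:MMP} we follow these congruences along the Minimal Model Program.
In~\S\ref{section:Amitsur} we prove Proposition~\ref{proposition:general}, Theorem~\ref{theorem:main},
and Corollary~\ref{corollary:incompressible}.

\smallskip
\textbf{Notation and conventions.}
Everywhere below $\KK$ is a field of characteristic zero, $\bar{\KK}$ is its algebraic closure,
and $\Gamma=\Gal(\bar{\KK}/\KK)$. Unless stated otherwise, varieties are normal, projective, and geometrically integral.
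A \emph{smooth model} of $X$ is a smooth variety birational to $X$ over~$\KK$.
We call $X$ \emph{rationally connected} if its smooth models become rationally connected over~$\bar{\KK}$.
If $X$ is smooth and rationally connected, then $H^i(X,\OO_X)=0$ for $i>0$; in particular,
$\chi(\OO_X)=1$ and the group $\Pic(X_{\bar{\KK}})$ is finitely generated.

A divisor is a Weil divisor with integer coefficients. For a divisor $D$ on $X_{\bar{\KK}}$
we denote by $\chi(X,D)$ the Euler characteristic of the sheaf $\OO_{X_{\bar{\KK}}}(D)$.
The notions of a prime divisor, of $\QQ$-factoriality, and of the Picard rank refer to the field~$\KK$.

\section{Euler characteristics of invariant divisor classes}
\label{section:Euler}

In this section we describe the effect of the Amitsur subgroup on Euler characteristics.

We start with a standard construction. For a variety $X$ over $\KK$, set
$$
\Lambda(X)=\Cl(X_{\bar{\KK}})^{\Gamma}.
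$$
Let $D$ be a divisor whose class lies in $\Lambda(X)$. For a sufficiently large finite Galois extension $\LL$ of $\KK$,
the divisor $D$ is defined over $\LL$, and for every $\sigma\in\Gal(\LL/\KK)$ there is a function
$f_\sigma\in\LL(X)^*$ with $\sigma(D)-D=\divv(f_\sigma)$. The functions
$$
c(\sigma,\tau)=f_\sigma\,\sigma(f_\tau)\,f_{\sigma\tau}^{-1}
$$
have trivial divisors, so they form a $2$-cocycle with values in $\LL^*$. Its class depends only on the class of~$D$.
This gives a homomorphism
$$
\delta\colon\Lambda(X)\to\Br(\KK).
$$
It is clear from the construction that $\delta$ is compatible with push-forwards under birational morphisms,
with pull-backs under dominant morphisms of smooth varieties, and with extensions of the base field.
We will often use the same letter for a divisor and its class.

The following facts are well known, cf.~\cite{Liedtke}.

\begin{lemma}\label{lemma:delta}
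Let $X$ be a variety over $\KK$. The following assertions hold.
\begin{itemize}
\item[(i)] The image of $\delta$ is $\Am(X)$, and its kernel consists of the classes of divisors defined over~$\KK$.

\item[(ii)] For every $D\in\Lambda(X)$, the order of $\delta(D)$ divides $\chi(X,D)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Div$ and $\Prin$ be the groups of all divisors and of principal divisors on~$X_{\bar{\KK}}$.
Since $\Div$ is a permutation $\Gamma$-module, one has $H^1(\Gamma,\Div)=0$. Hence the cokernel of the map
$\Div^\Gamma\to\Lambda(X)$ is $H^1(\Gamma,\Prin)$. By Hilbert's Theorem~90 and the isomorphism
$\Prin\cong\bar{\KK}(X)^*/\bar{\KK}^*$, the latter group is the kernel of the map
$$
\Br(\KK)\to H^2\big(\Gamma,\bar{\KK}(X)^*\big)\subset\Br(\KK(X)).
$$
The composition of these identifications is $\delta$, which gives assertion~(i).

The maps $\varphi\mapsto f_\sigma\sigma(\varphi)$ preserve the sheaf $\OO_{X_\LL}(D)$.
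They induce $\sigma$-semilinear automorphisms $u_\sigma$ of the $\LL$-vector space $H^i(X_\LL,\OO_{X_\LL}(D))$
such that $u_\sigma u_\tau=c(\sigma,\tau)u_{\sigma\tau}$. Let $h$ be the dimension of this space.
Passing to the top exterior power, we see that $c^h$ is a coboundary. Thus $h\,\delta(D)=0$,
which gives assertion~(ii).
\end{proof}

In particular, the Amitsur subgroup of a rationally connected variety is finite, because it is a finitely generated torsion group.
Note also that every element of $\Lambda(X)$ has a positive multiple represented by a divisor defined over~$\KK$.
So if $X$ is $\QQ$-factorial, then all elements of $\Lambda(X)$ are $\QQ$-Cartier.

From now on we fix a prime $p$. We denote by $\Am'(X)$ the group of elements of $\Am(X)$ of order coprime to~$p$, and set
$$
\Lambda'(X)=\delta^{-1}\big(\Am'(X)\big)\subset\Lambda(X).
$$
The group $\Lambda'(X)$ contains the classes of all divisors defined over $\KK$, including~$K_X$.

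Given a function $\varphi$ on an abelian group and an element $L$ of this group, we write
$$
(\Delta_L\varphi)(D)=\varphi(D+L)-\varphi(D).
$$
We say that $\varphi$ has \emph{degree at most $m$} if it is annihilated by every product of $m+1$ such operators.
If $X$ is smooth of dimension $n$, then by the Riemann--Roch theorem the function $D\mapsto\chi(X,D)$ has degree at most~$n$.

The next lemma is an instance of the numerical approach of~\cite{DuncanSharma}; see also~\cite{KollarZhuang}
for a similar use of polynomials.

\begin{lemma}\label{lemma:differences}
Let $X$ be a smooth rationally connected variety of dimension $n$ over~$\KK$, and let $P$ be the $p$-primary
part of $\Am(X)$. Then $s(P)\le n$, and the function
$$
\Lambda'(X)\to\ZZ/p,\qquad D\mapsto\chi(X,D)\bmod p,
$$
has degree at most $n-s(P)$.
\end{lemma}

\begin{proof}
Write $P=\ZZ/q_1\times\ldots\times\ZZ/q_k$. By Lemma~\ref{lemma:delta}(i), there are classes $L_i\in\Lambda(X)$
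such that $\delta(L_i)$ generates the $i$-th factor. Consider the operator
$$
\nabla=\Delta_{L_1}^{q_1-1}\circ\ldots\circ\Delta_{L_k}^{q_k-1},
$$
which is a product of $s(P)$ difference operators, and apply it to $\chi=\chi(X,-)$.

Let $D\in\Lambda'(X)$. The number $(\nabla\chi)(D)$ is an integer linear combination of the numbers
$$
\chi(D+j_1L_1+\ldots+j_kL_k),\qquad 0\le j_i\le q_i-1,
$$
in which $\chi(D)$ has coefficient $(-1)^{s(P)}$. If not all of the $j_i$ vanish, then the $p$-primary component of
$\delta(D+j_1L_1+\ldots+j_kL_k)$ is non-trivial, so the corresponding number is divisible by $p$
by Lemma~\ref{lemma:delta}(ii). Therefore, one has
$$
(\nabla\chi)(D)\equiv(-1)^{s(P)}\chi(D)\pmod p
$$
for all $D\in\Lambda'(X)$. Since $\chi(0)=1$, the function $\nabla\chi$ is not zero, and hence $s(P)\le n$.
Furthermore, $\nabla\chi$ has degree at most $n-s(P)$, and the second assertion follows from the same congruence.
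\end{proof}

We will be interested in the cases when the degree is at most~$1$.

\begin{definition}\label{definition:linear}
A rationally connected variety $X$ is \emph{$p$-linear} if for every smooth model $W$ of $X$ the map
$$
d_W\colon\Lambda'(W)\to\ZZ/p,\qquad d_W(D)=\big(\chi(W,D)-1\big)\bmod p,
$$
is a homomorphism. It is \emph{$p$-constant} if $d_W=0$ for every smooth model~$W$.
\end{definition}

A function of degree at most $1$ that vanishes at zero is a homomorphism. Thus, applying Lemma~\ref{lemma:differences}
to all smooth models of a given variety, we obtain the following.

\begin{corollary}\label{corollary:linear}
Let $X$ be a rationally connected variety of dimension $n$ over $\KK$, and let $P$ be the $p$-primary part of $\Am(X)$.
If $s(P)=n$, then $X$ is $p$-constant. If $s(P)=n-1$, then $X$ is $p$-linear.
\end{corollary}

\section{Minimal models of $p$-linear varieties}
\label{section:MMP}

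In this section we extend the congruence of Definition~\ref{definition:linear} to the singular varieties
produced by the Minimal Model Program.

We will use two general results. The first one is the relative Kawamata--Viehweg vanishing theorem.

\begin{theorem}[{see \cite[Theorem~1-2-5, Remark~1-2-6]{KMM}}]
\label{theorem:KV}
Let $(Y,\Theta)$ be a Kawamata log terminal pair over $\bar{\KK}$, and let $f\colon Y\to Z$ be a projective morphism.
Let $D$ be a $\QQ$-Cartier divisor on $Y$ such that $D-K_Y-\Theta$ is $f$-nef and $f$-big.
Then $R^if_*\OO_Y(D)=0$ for all $i>0$.
\end{theorem}

The bigness condition holds automatically if $f$ is birational.

\begin{theorem}[{see \cite[Theorem~7.1]{Kollar}}]
\label{theorem:Kollar}
Let $h\colon W\to Z$ be a surjective morphism of smooth varieties over $\bar{\KK}$.
Suppose that its general fiber $F$ is connected, and $H^i(F,\OO_F)=0$ for all $i>0$.
Then $Rh_*\OO_W\cong\OO_Z$.
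\end{theorem}

First we check that the Euler characteristic of a divisor on a terminal variety can be computed on a resolution.

\begin{lemma}\label{lemma:lift}
Let $Y$ be a $\QQ$-factorial terminal variety over $\KK$. Let $\pi\colon W\to Y$ be a resolution of singularities
whose exceptional divisors have simple normal crossings over~$\bar{\KK}$. The following assertions hold.
\begin{itemize}
\item[(i)] For every $D\in\Lambda'(Y)$ there exists $\tilde{D}\in\Lambda'(W)$ such that $\pi_*\tilde{D}=D$ and
$\chi(W,\tilde{D})=\chi(Y,D)$.

\item[(ii)] The kernel of $\pi_*\colon\Lambda'(W)\to\Lambda'(Y)$ is generated by the $\pi$-exceptional prime divisors.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a canonical divisor $K_W$ defined over $\KK$, and let $K_Y=\pi_*K_W$. Set
$$
\tilde{D}=K_W+\lceil\pi^*(D-K_Y)\rceil.
$$
Then $\pi_*\tilde{D}=D$. If $\sigma(D)-D=\divv(f_\sigma)$ on $Y_{\bar{\KK}}$, then
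$\sigma(\tilde{D})-\tilde{D}=\divv(f_\sigma)$ on~$W_{\bar{\KK}}$. Hence $\tilde{D}\in\Lambda'(W)$.

The $\QQ$-divisor $\Theta=\lceil\pi^*(D-K_Y)\rceil-\pi^*(D-K_Y)$ has coefficients in $[0,1)$ and is supported on the exceptional divisors.
So the pair $(W_{\bar{\KK}},\Theta)$ is Kawamata log terminal, and the higher direct images of $\OO(\tilde{D})$ vanish by
Theorem~\ref{theorem:KV}.
Since $Y$ is terminal, one has $\tilde{D}\ge\pi^*D$. Together with the equality $\pi_*\tilde{D}=D$, this gives
$\pi_*\OO(\tilde{D})=\OO(D)$. Assertion~(i) follows.

The kernel of $\pi_*\colon\Cl(W_{\bar{\KK}})\to\Cl(Y_{\bar{\KK}})$ is generated by the irreducible exceptional divisors
on~$W_{\bar{\KK}}$. These are linearly independent: a function whose divisor is exceptional has trivial divisor on~$Y_{\bar{\KK}}$,
and so is constant. Thus the $\Gamma$-invariant part of this kernel is generated by the sums over the $\Gamma$-orbits.
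This proves assertion~(ii).
\end{proof}

The next observation provides one linear relation for each contracted divisor.

\begin{lemma}\label{lemma:contraction}
Let $Y$ be a $\QQ$-factorial terminal variety over $\KK$, and let $g\colon Y\to Z$ be a $K_Y$-negative extremal divisorial contraction
with exceptional prime divisor~$E$. Then
$$
\chi(Y,K_Y-E)=\chi(Y,K_Y).
$$
\end{lemma}

\begin{proof}
The divisor $-E$ is $g$-ample, and $K_Y=g^*K_Z+bE$ for some rational number $b>0$, where $K_Z=g_*K_Y$.
We may work over~$\bar{\KK}$, where $E$ is a reduced divisor.
By Theorem~\ref{theorem:KV}, the sheaves $\OO(K_Y)$ and $\OO(K_Y-E)$ have no higher direct images under~$g$.
So it is enough to show that their direct images coincide.

Let $\varphi$ be a non-zero section of $g_*\OO(K_Y)$ on an open set $U\subset Z_{\bar{\KK}}$.
Then the divisor $\divv(\varphi)+K_Z$ is effective on~$U$. Pulling it back, we get
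$$
\divv(\varphi)+K_Y\ge bE
$$
on $g^{-1}(U)$. The left hand side has integer coefficients, and so $\divv(\varphi)+K_Y\ge E$.
In other words, $\varphi$ is a section of $g_*\OO(K_Y-E)$.
\end{proof}

Let $X$ be a smooth rationally connected variety of positive dimension over~$\KK$. Then $K_X$ is not pseudo-effective.
By~\cite[Corollary~1.3.3]{BCHM} (see~\cite{Prokhorov} for the case of non-closed fields),
there is a sequence of divisorial contractions and flips
\begin{equation}\label{eq:MMP}
X=X_0\dasharrow X_1\dasharrow\ldots\dasharrow X_r=Y
\end{equation}
defined over $\KK$ that ends with a Mori fiber space $f\colon Y\to B$. Thus, all the $X_i$ are $\QQ$-factorial and terminal,
the morphism $f$ has connected fibers and relative Picard rank~$1$, the divisor $-K_Y$ is $f$-ample, and $\dim B<\dim Y$.
The variety $B$, which may be a point, is rationally connected.

We will call $W$ an \emph{adapted resolution} of~\eqref{eq:MMP} if $W$ is obtained from $X$ by a sequence of blow ups
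of smooth centers that are irreducible over $\KK$ and have codimension at least~$2$, all the maps $\pi_i\colon W\to X_i$ are morphisms,
and the exceptional divisors of each $\pi_i$ have simple normal crossings over~$\bar{\KK}$.
Adapted resolutions exist by Hironaka's theorems. Moreover, one can choose $W$ so that a given rational map from $X$
to a projective variety becomes a morphism on~$W$.

\begin{proposition}\label{proposition:MMP}
Suppose that $X$ is $p$-linear, and let $W$ be an adapted resolution of~\eqref{eq:MMP}.
Then for every $i$ and every $D\in\Lambda'(W)$ one has
\begin{equation}\label{eq:congruence}
\chi(X_i,\pi_{i*}D)\equiv 1+d_W(D)\pmod p.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:lift}, one has $\chi(X_i,\pi_{i*}D)=\chi(W,D+N)$ for some integer combination $N$ of
$\pi_i$-exceptional prime divisors. Hence~\eqref{eq:congruence} holds for a given $i$ provided that $d_W$ vanishes
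on all $\pi_i$-exceptional prime divisors. We prove the latter by induction on~$i$.

Let $i=0$. Consider one of the blow ups $\rho\colon W''\to W'$ that make up $\pi_0$, and let $E$ be its exceptional divisor.
Since the center of $\rho$ is smooth of codimension at least~$2$, one has $R\rho_*\OO_{W''}(E)\cong\OO_{W'}$, so that $\chi(W'',E)=1$.
The Euler characteristic does not change when we pull $E$ back to~$W$. Thus $d_W$ vanishes on this pull-back.
Such pull-backs generate the group spanned by the $\pi_0$-exceptional prime divisors, which settles the case $i=0$.

Suppose that the assertion is known for $i$. If $X_i\dasharrow X_{i+1}$ is a flip, then $\pi_i$ and $\pi_{i+1}$ have the same exceptional divisors.
If it is a divisorial contraction with exceptional prime divisor $E$, then the only new exceptional prime divisor is the proper transform
$\tilde{E}\subset W$ of~$E$. Applying~\eqref{eq:congruence} to $K_W$ and $K_W-\tilde{E}$ and using Lemma~\ref{lemma:contraction}, we get
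$$
d_W(\tilde{E})\equiv\chi(X_i,K_{X_i})-\chi(X_i,K_{X_i}-E)=0\pmod p.
$$
This completes the induction.
\end{proof}

The consequences that we will need are collected below.

\begin{corollary}\label{corollary:MFS}
Let $X$ be a smooth $p$-linear variety of positive dimension, and let $f\colon Y\to B$ be a Mori fiber space obtained from $X$
as in~\eqref{eq:MMP}. The following assertions hold.
\begin{itemize}
\item[(i)] The map $d\colon\Lambda'(Y)\to\ZZ/p$ given by $d(D)=\big(\chi(Y,D)-1\big)\bmod p$ is a homomorphism.
If $X$ is $p$-constant, then $d=0$.

\item[(ii)] The variety $B$ is $p$-linear.

\item[(iii)] If $d$ vanishes on all $f$-numerically trivial classes in $\Lambda'(Y)$, then $B$ is $p$-constant.
\end{itemize}
\end{corollary}

\begin{proof}
Let $W$ be any adapted resolution, and let $\pi=\pi_r\colon W\to Y$. The map $\pi_*\colon\Lambda'(W)\to\Lambda'(Y)$ is surjective
by Lemma~\ref{lemma:lift}(i), and $d\circ\pi_*=d_W$ by Proposition~\ref{proposition:MMP}. This gives assertion~(i).

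Let $Z$ be a smooth model of $B$. Choose $W$ so that the induced map $h\colon W\to Z$ is a morphism.
A general geometric fiber of $h$ is a resolution of a terminal Fano variety. Hence it is connected, and its structure sheaf has no higher cohomology
by Theorem~\ref{theorem:KV} and rationality of terminal singularities.
For $M\in\Lambda'(Z)$ one has $h^*M\in\Lambda'(W)$, and $\chi(Z,M)=\chi(W,h^*M)$ by Theorem~\ref{theorem:Kollar}. Therefore,
$$
d_Z(M)=d_W(h^*M)=d(\pi_*h^*M).
$$
In particular, $d_Z$ is a homomorphism, which proves assertion~(ii).
No component of the divisor $\pi_*h^*M$ dominates $B_{\bar{\KK}}$. Since the relative Picard rank of $f$ equals~$1$,
this divisor is $f$-numerically trivial. Assertion~(iii) follows.
\end{proof}

\section{Amitsur subgroups}
\label{section:Amitsur}

In this section we prove the results stated in the introduction. The main step is the following.

\begin{proposition}\label{proposition:linear-Amitsur}
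Let $X$ be a rationally connected variety over $\KK$. The following assertions hold.
\begin{itemize}
\item[(i)] If $X$ is $p$-constant, then the group $\Am'(X)$ is trivial.

\item[(ii)] If $X$ is $p$-linear, then the group $\Am'(X)$ has order at most~$2$.
\end{itemize}
\end{proposition}

\begin{proof}
We prove both assertions by induction on $\dim X$. If $\dim X=0$, then $\KK(X)=\KK$ and $\Am(X)=0$.
So we assume that $X$ is smooth and $p$-linear of positive dimension. Let $f\colon Y\to B$ and $d\colon\Lambda'(Y)\to\ZZ/p$
be as in Corollary~\ref{corollary:MFS}. Note that
$$
\Am'(B)\subset\Am'(Y)=\Am'(X).
$$

Every $D\in\Lambda'(Y)$ is $f$-numerically equivalent to $-\lambda(D)K_Y$ for a unique rational number~$\lambda(D)$.
The group $\Lambda'(Y)$ is finitely generated and contains $K_Y$. Hence
$$
\lambda\big(\Lambda'(Y)\big)=\frac{1}{a}\ZZ
$$
for some positive integer $a$. Choose $H\in\Lambda'(Y)$ with $\lambda(H)=1/a$.

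Let $F$ be the geometric generic fiber of $f$. We claim that $\chi(Y,D)=0$ in each of the following two cases:
\begin{itemize}
\item[(a)] $-1<\lambda(D)<0$;

\item[(b)] $\lambda(D)=0$ and $\delta(D)\notin\Am'(B)$.
\end{itemize}
In both cases $D-K_Y$ is $f$-ample, so that $\OO(D)$ has no higher direct images under $f$ by Theorem~\ref{theorem:KV}.
The sheaf $f_*\OO(D)$ is torsion free. Thus it is enough to check that $D\vert_F$ is not linearly equivalent to an effective divisor.
In case~(a) this holds because $-D\vert_F$ is ample and $\dim F>0$.
In case~(b) the divisor $D\vert_F$ is numerically trivial, so it could be equivalent to an effective divisor only if it were principal.
On the other hand, the image of $\delta(D)$ in $\Br(\KK(B))$ is obtained by applying the homomorphism $\delta$ of the generic fiber of $f$
to the class of~$D\vert_F$. This image is non-zero by assumption, and so $D\vert_F$ is not principal. This proves the claim.

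Next, we show that $\delta(D)\in\Am'(B)$ for every $D\in\Lambda'(Y)$ with $\lambda(D)=0$. Suppose that this is not the case.
Since the order of $\delta(D)$ is coprime to $p$, we also have $\delta(pD)\notin\Am'(B)$. Thus $\chi(Y,pD)=0$ by case~(b).
However,
$$
\chi(Y,pD)\equiv 1+p\,d(D)\equiv 1\pmod p,
$$
which is a contradiction.

It follows that the group $\Am'(Y)/\Am'(B)$ is generated by the image of $\delta(H)$. Furthermore, one has $\lambda(aH+K_Y)=0$ and $\delta(K_Y)=0$.
Hence the order of this group divides~$a$.

Suppose that $a=1$. Then $\Am'(X)=\Am'(B)$. By Corollary~\ref{corollary:MFS} the variety $B$ is $p$-linear,
and it is $p$-constant if $X$ is. So both assertions follow by induction.

Now suppose that $a\ge 2$. By case~(a) one has $\chi(Y,-H)=0$, that is, $d(H)=1$.
In particular, $X$ is not $p$-constant by Corollary~\ref{corollary:MFS}(i), and it remains to prove assertion~(ii).
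If $a\ge 3$, then case~(a) gives
$$
0=\chi(Y,-2H)\equiv 1-2d(H)\equiv -1\pmod p,
$$
which is absurd. Therefore, $a=2$. For every $D\in\Lambda'(Y)$ with $\lambda(D)=0$, case~(a) gives
$$
0=\chi(Y,D-H)\equiv 1+d(D)-d(H)\equiv d(D)\pmod p.
$$
Thus $B$ is $p$-constant by Corollary~\ref{corollary:MFS}(iii), and $\Am'(B)$ is trivial by induction.
We conclude that the order of $\Am'(X)$ divides $a=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:general}]
Let $n=\dim X$. We know from Lemma~\ref{lemma:differences} that $s(P)\le n$.
Apply Corollary~\ref{corollary:linear} and Proposition~\ref{proposition:linear-Amitsur}.
If $s(P)=n$, then $Q$ is trivial. If $s(P)=n-1$, then $|Q|\le 2$, so that $s(Q)\le 1$.
In both cases the required inequality holds, and for $s(P)\le n-2$ it is obvious.
\end{proof}

Note that $s(A')\le s(A)$ for every subgroup $A'$ of a finite abelian group~$A$. Indeed, for a subgroup of an abelian $p$-group,
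the $j$-th largest cyclic factor is no larger than the $j$-th largest cyclic factor of the whole group.

\begin{corollary}\label{corollary:bound}
Let $X$ be a rationally connected variety of dimension $n\le 5$ over~$\KK$. Then $s(A)\le n$ for every subgroup $A\subset\Am(X)$.
\end{corollary}

\begin{proof}
We may assume that $A=\Am(X)$. For a prime $\ell$, let $A_\ell$ be the $\ell$-primary part of~$A$.
If $s(A_\ell)\ge n-1$ for some $\ell$, then Proposition~\ref{proposition:general} gives
$s(A)-s(A_\ell)\le n-s(A_\ell)$, and we are done.
Otherwise $s(A_\ell)\le n-2\le 3$ for all $\ell$. Then $A_\ell$ is trivial for $\ell\ge 5$, and $A_3$ has order at most~$3$. Hence
$$
s(A)=s(A_2)+s(A_3)\le(n-2)+2=n.\qedhere
$$
\end{proof}

To pass to group actions we use the usual twisting construction.
Let $X$ be a smooth complex variety with an action of a finite group~$G$.
The argument of Lemma~\ref{lemma:delta}(i) shows that $\Am(X,G)$ is the kernel of the map
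$$
H^2(G,\CC^*)\to H^2\big(G,\CC(X)^*\big).
$$

\begin{lemma}\label{lemma:twist}
Let $X$ be a smooth complex rationally connected variety of dimension~$n$ with an action of a finite group~$G$.
The following assertions hold.
\begin{itemize}
\item[(i)] The group $\Am(X,G)$ embeds into the Amitsur subgroup of a rationally connected variety of dimension $n$
over a field of characteristic zero.

\item[(ii)] Suppose that the action is faithful. Let $C=\z(G)\cap[G,G]$, and let $Z$ be a $G/C$-equivariant resolution of~$X/C$.
Then $\Am(Z,G/C)$ contains a subgroup isomorphic to~$C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be a faithful representation of $G$. Set $\LL=\CC(V)$ and $\KK=\LL^G$.
The diagonal action of $G$ on $X_\LL$ defines a form $X'$ of $X$ over $\KK$, and $\KK(X')=\CC(V\times X)^G$.
The group $\LL^*/\CC^*$ is the group of divisors on the affine space~$V$. It is a permutation $G$-module, so its first cohomology vanishes.
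Therefore, the map
$$
H^2(G,\CC^*)\to H^2(G,\LL^*)\subset\Br(\KK)
$$
is injective. The image of $\Am(X,G)$ becomes trivial in the group
$$
H^2\big(G,\CC(V\times X)^*\big)\subset\Br(\KK(X')).
$$
Thus $\Am(X,G)$ embeds into $\Am(X')$, which proves assertion~(i).

Since $C$ is central, there is an exact sequence
$$
\operatorname{Hom}(G,\CC^*)\to\operatorname{Hom}(C,\CC^*)\stackrel{t}\to H^2(G/C,\CC^*)\to H^2(G,\CC^*).
$$
The first map is zero because $C\subset[G,G]$. So the image of $t$ is isomorphic to~$C$.
Its elements become trivial in $H^2(G,\CC^*)$, and hence in $H^2(G,\CC(X)^*)$.
By Hilbert's Theorem~90, the inflation map
$$
H^2\big(G/C,\CC(Z)^*\big)\to H^2\big(G,\CC(X)^*\big)
$$
is injective. Thus the image of $t$ lies in $\Am(Z,G/C)$, which proves assertion~(ii).
\end{proof}

The groups allowed by Corollary~\ref{corollary:bound} are realized by standard examples.

\begin{example}\label{example:products}
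Let $A=\ZZ/q_1\times\ldots\times\ZZ/q_k$, where the $q_i$ are prime powers, and let $n\ge s(A)$.

Over the field $\KK=\CC(x_1,y_1,\ldots,x_k,y_k)$, let $X_i$ be the Severi--Brauer variety of the symbol algebra $(x_i,y_i)$ of degree~$q_i$.
Computing the residues along the divisors $x_i=0$, we see that the classes of these algebras generate a group isomorphic to~$A$.
By Lemma~\ref{lemma:delta}(i), this group is the Amitsur subgroup of
$$
X_1\times\ldots\times X_k\times\PP^{n-s(A)}.
$$

Next, let $\zeta\in\CC$ be a primitive root of unity of order~$q$. The cyclic shift of coordinates and the matrix
$\operatorname{diag}(1,\zeta,\ldots,\zeta^{q-1})$ generate a group $(\ZZ/q)^2$ acting on~$\PP^{q-1}$.
The commutator of these two matrices is the scalar $\zeta^{\pm1}$, so the obstruction to linearizing $\OO(1)$ has order~$q$.
Take the product of these actions for $q=q_1,\ldots,q_k$ and of $\PP^{n-s(A)}$ with the trivial action.
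This gives a variety $X$ of dimension $n$ with $\Am(X,G)\cong A$.

Finally, consider the torus $t_1\cdot\ldots\cdot t_q=1$ in $(\CC^*)^q$. It is preserved by the cyclic shift of coordinates,
and by the translation by $(\varepsilon,\varepsilon\zeta,\ldots,\varepsilon\zeta^{q-1})$ for a suitable root of unity~$\varepsilon$.
These two maps generate a finite subgroup of $\Bir(\PP^{q-1})$. Its commutator subgroup is generated by the translation by
$(\zeta,\ldots,\zeta)$, so it is central and isomorphic to~$\ZZ/q$.
Taking products, we get a finite group $G\subset\Bir(\PP^n)$ with $\z(G)\cap[G,G]\cong A$.
\end{example}

We can now complete the proofs.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Condition~(i) implies the other three conditions by Example~\ref{example:products}.
Condition~(ii) implies~(i) by Corollary~\ref{corollary:bound}.
If (iii) or~(iv) holds, then by Lemma~\ref{lemma:twist} the group $A$ embeds into the Amitsur subgroup
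of a rationally connected variety of dimension~$n$; in the case of~(iv) one first regularizes the action of $G$ on a smooth model of~$X$.
Hence (i) follows from Corollary~\ref{corollary:bound} again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:incompressible}]
Let $X=X_1\times\ldots\times X_k$, and let $A$ be the group generated by the Brauer classes of the factors. Then $s(A)=\dim X\le 6$.
Suppose that there is a non-dominant rational map $X\dasharrow X$. The closure of its image is geometrically integral and geometrically unirational.
Let $Z$ be its resolution. Then $Z$ is rationally connected and $\dim Z\le 5$.
Since $Z$ has a morphism to each $X_i$, one has $A\subset\Am(Z)$.
Corollary~\ref{corollary:bound} gives $s(A)\le\dim Z<\dim X$, which is a contradiction.
\end{proof}

The following question is left open.

\begin{question}\label{question:general}
Does the inequality $s(\Am(X))\le\dim X$ hold for rationally connected varieties of every dimension over fields of characteristic zero?
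For instance, is there a rationally connected variety of dimension~$6$ whose Amitsur subgroup is~$\ZZ/20$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Amitsur}
S.~A.~Amitsur,
\emph{Generic splitting fields of central simple algebras},
Ann. of Math. (2) \textbf{62} (1955), 8--43.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BCDP}
J.~Blanc, I.~Cheltsov, A.~Duncan, Yu.~Prokhorov,
\emph{Finite quasisimple groups acting on rationally connected threefolds},
Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 531--568.

\bibitem{CKM}
J.-L.~Colliot-Th\'el\`ene, N.~Karpenko, A.~Merkurjev,
\emph{Rational surfaces and the canonical dimension of $\mathrm{PGL}_6$},
St. Petersburg Math. J. \textbf{19} (2008), 793--804.

\bibitem{DuncanSharma}
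A.~Duncan, S.~Sharma,
\emph{The numerical Amitsur group},
preprint (2025).

\bibitem{ELW}
H.~Esnault, M.~Levine, O.~Wittenberg,
\emph{Index of varieties over Henselian fields and Euler characteristics of coherent sheaves},
J. Algebraic Geom. \textbf{24} (2015), 693--718.

\bibitem{KarpenkoMerkurjev}
N.~Karpenko, A.~Merkurjev,
\emph{Essential dimension of finite $p$-groups},
Invent. Math. \textbf{172} (2008), 491--508.

\bibitem{KMM}
Y.~Kawamata, K.~Matsuda, K.~Matsuki,
\emph{Introduction to the minimal model problem},
in: Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 283--360.

\bibitem{Kollar}
J.~Koll\'ar,
\emph{Higher direct images of dualizing sheaves.~I},
Ann. of Math. (2) \textbf{123} (1986), 11--42.

\bibitem{KollarZhuang}
J.~Koll\'ar, Z.~Zhuang,
\emph{Essential dimension of isogenies},
preprint (2024).

\bibitem{Liedtke}
C.~Liedtke,
\emph{Morphisms to Brauer--Severi varieties, with applications to del Pezzo surfaces},
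in: Geometry over nonclosed fields, Simons Symp., Springer, 2017, 157--196.

\bibitem{Prokhorov}
Yu.~Prokhorov,
\emph{Equivariant minimal model program},
Russian Math. Surveys \textbf{76} (2021), 461--542.

\bibitem{Sharma}
S.~Sharma,
\emph{Amitsur groups of primitive Fano threefolds},
preprint (2025).

\end{thebibliography}

\end{document}
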